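\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\ks}{\mathfrak{s}^{(k)}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Br}[1]{\Big\langle #1\Big\rangle}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\cw}{colword}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spin}{spin}

\title[$k$-Schur expansions of Catalan functions: a short proof]{A short proof of the $k$-Schur expansions of Catalan functions}
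\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blasiak, Morse, Pun, and Summers found a positive formula for a $t$-analog of the product of a Schur function and a $k$-Schur function. From it they obtained the $k$-Schur expansion of the $k$-split polynomials and the equivalence of the $k$-split and strong tableau definitions of $k$-Schur functions. We give a short proof of these theorems. A $k$-Schur function is encoded by a product of linear forms, and a strong Pieri operator multiplies this product by a variable. A pigeonhole argument shows that this remains true in the presence of an extra factor having a single symmetry, and a Bender--Knuth involution supplies the symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=\QQ(t)[h_1,h_2,\dots]$ be the ring of symmetric functions, and put $s_\gamma=\det(h_{\gamma_i+j-i})$ for $\gamma\in\ZZ^\ell$. The \emph{Catalan functions} of Chen--Haiman \cite{Chen} and Panyushev \cite{Panyushev} are
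\[
H(\Psi;\gamma)=\prod_{(i,j)\in\Psi}(1-tR_{ij})^{-1}s_\gamma ,
\]
where $\Psi$ is an upper order ideal of the positive roots $\Delta^+=\{(i,j): 1\le i<j\le\ell\}$ and $R_{ij}$ adds $\epsilon_i-\epsilon_j$ to the subscript. The choice $\Psi=\Delta^+$ gives the modified Hall--Littlewood polynomial $H_\gamma$.

Fix $k\ge1$. For $a\ge 0$, let $\Par^a$ be the set of partitions with parts at most $a$, and let $\Par^a_\ell$ consist of those with at most $\ell$ nonzero parts, padded with zeros to length $\ell$. We write $\mu\nu$ for concatenation and $[r]=\{1,\dots,r\}$.

\begin{definition}
For $\lambda\in\Par^k_\ell$, the \emph{$k$-Schur Catalan function} is $\ks_\lambda=H(\Delta^k(\lambda);\lambda)$, where $\Delta^k(\lambda)=\{(i,j)\in\Delta^+: j>i+k-\lambda_i\}$.
\end{definition}

\subsection{Three $k$-Schur expansions}
Blasiak, Morse, Pun, and Summers \cite{BMPS2} expanded three families of Catalan functions positively in the $\ks_\lambda$. We reprove the three formulas under their original hypotheses.

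\textbf{Schur times $k$-Schur.}
The central result is Theorem~\ref{t main}, which is \cite[Theorem 5.1]{BMPS2}. At $t=1$ it computes a family of Gromov--Witten invariants of the flag variety \cite[\S7]{BMPS2}. Its original proof takes up Sections 8 and 9 of that paper. It passes to an auxiliary theorem on flagged tableaux of pseudopartition shape, which is proved by an induction on root ideals with several reductions and cases, using three mirror lemmas. We neither need nor reprove the auxiliary theorem. In its place are two short lemmas, Lemmas~\ref{l key} and~\ref{l BK}.

\textbf{$k$-split polynomials.}
Their expansion (Theorem~\ref{t split}) comes from iterating Theorem~\ref{t main}.

\textbf{Hall--Littlewood polynomials.}
Their expansion (Theorem~\ref{t HL}) is independent of Theorem~\ref{t main}, and follows quickly from the dual Pieri rule of \cite{BMPS1}.

\subsection{Agreement of the $k$-Schur candidates}
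Several definitions of $k$-Schur functions have been proposed since their discovery in \cite{LLM}. Among them are the functions $\tilde A^{(k)}_\mu$ built from $k$-split polynomials \cite{LMsplit}, recalled in Section~\ref{s split}, and the generating functions $s^{(k)}_\mu$ for strong tableaux \cite[\S9.3]{LLMS}.

\begin{theorem}[{\cite[Theorem 1.8]{BMPS2}}]\label{t agree}
For all $\mu\in\Par^k$ we have $\tilde A^{(k)}_\mu=\ks_\mu=s^{(k)}_\mu$. At $t=1$ these are the weak tableau $k$-Schur functions of \cite{LMtab}, and they represent the Schubert basis of the homology of the affine Grassmannian of $SL_{k+1}$.
\end{theorem}

\begin{proof}
The contribution of \cite{BMPS2} is the first equality, which is Theorem~\ref{t A} below. The other three assertions were known earlier. They are \cite[Theorem 2.4]{BMPS1}, \cite[Theorem 4.11]{LLMS}, and \cite[Theorem 7.1]{Lam}, in that order.
\end{proof}

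\subsection{The method and earlier work}
We represent $\ks_\lambda$ by a Laurent polynomial $P_\lambda$, in such a way that the strong Pieri operator $u_p$ corresponds to multiplication by $z_p$. Theorem~\ref{t main} then says that a certain Schur polynomial acts in the same way whether it is written in the commuting variables $z_p$ or in the noncommuting operators $u_p$. We convert variables to operators one letter at a time. Converting the letter $p$ is legitimate if the unconverted part is symmetric in $z_p$ and $z_{p+1}$ (Lemma~\ref{l key}), and for column words of tableaux it always is (Lemma~\ref{l BK}).

No result of \cite{BMPS2} is assumed, but several ideas are borrowed. For the constant multiplier $f=1$, Lemma~\ref{l key} is a case of \cite[Corollary 8.12]{BMPS2}, and its telescoping sum and vanishing statement go back to \cite[Corollary 5.7 and Lemmas 6.2, 6.4]{BMPS1}. Bai and Guo \cite{BG}, working at $t=1$ on a different problem, also carry a Laurent multiplier through this telescoping sum and through the basic vanishing lemma. Applying a Bender--Knuth involution only to the columns on one side of a given column is the device of Stembridge's proof of the Littlewood--Richardson rule \cite{Stembridge}. The polynomials $P_\lambda$ resemble the products that define factorial Schur functions, and Theorem~\ref{t general} is in the spirit of the Molev--Sagan rule \cite{MS}. The deductions in Sections~\ref{s HL} and~\ref{s split proofs} follow those of \cite[\S4, \S10]{BMPS2}, with the mirror lemmas removed. Kato \cite{Kato} has given a module-theoretic refinement of the Hall--Littlewood expansion. To our knowledge, the pigeonhole proof of Lemma~\ref{l key} and the letter-by-letter conversion are new.

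\section{Strong Pieri operators}\label{s pieri}

Let $\Lambda^k_\ell$ be the span of the $H_\lambda$ with $\lambda\in\Par^k_\ell$, and let $\Lambda^k=\sum_\ell\Lambda^k_\ell$. The $\ks_\lambda$ with $\lambda\in\Par^k_\ell$ are a basis of $\Lambda^k_\ell$, and $\ks_\lambda$ is unchanged when zeros are appended to $\lambda$ \cite[Theorem 2.8, Proposition 4.12]{BMPS1}. So we may enlarge $\ell$ whenever it is convenient.

A partition is a \emph{$(k+1)$-core} if none of its hook lengths equals $k+1$. Counting the boxes of hook length at most $k$ in each row gives a bijection $\p$ from these cores to $\Par^k$. Two cores $\tau\subset\kappa$ with $|\p(\kappa)|=|\p(\tau)|+1$ form a \emph{strong cover}, and the cover can be \emph{marked by $p$} if $p$ is the top row of a connected component of $\kappa/\tau$. The \emph{spin} of the marked cover is $c(h-1)+N$, where $\kappa/\tau$ has $c$ components, each of height $h$, and $N$ of them lie entirely below row $p$. The \emph{strong Pieri operator} $u_p$ acts linearly on $\Lambda^k$, on the right, by
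\[
\ks_\lambda\cdot u_p=\sum t^{\spin}\,\ks_{\p(\tau)},
\]
summed over the strong covers $\tau\subset\p^{-1}(\lambda)$ marked by $p$. For a word $w=w_1\cdots w_n$ put $u_w=u_{w_1}\cdots u_{w_n}$. By construction, $\ks_\lambda\cdot u_w$ has coefficients in $\ZZ_{\ge0}[t]$.

Cores play no further role, because of the following description \cite[Theorem 9.2]{BMPS1}, which is also the starting point of \cite{BMPS2}:
\begin{equation}\label{e up}
\ks_\lambda\cdot u_p=H(\Delta^k(\lambda);\lambda-\epsilon_p)\qquad(\lambda\in\Par^k_\ell,\ p\in[\ell]).
\end{equation}

For a skew shape $\theta$, drawn in English notation, $\SSYT_\theta(N)$ is the set of semistandard tableaux of shape $\theta$ with entries in $N$. The word $\cw(T)$ reads the columns of $T$ from left to right, each from bottom to top. We abbreviate
\[
S_\theta(N)=\sum_{T\in\SSYT_\theta(N)}u_{\cw(T)} .
\]

\section{Catalan operators and Laurent polynomials}

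\subsection{A bracket}
The vertex operators of Jing \cite{Jing}, in Garsia's form \cite{Garsia}, are $\bb_m=\sum_{i,j\ge0}(-1)^it^jh_{m+i+j}e_i^\perp h_j^\perp$ for $m\in\ZZ$. Put $\bb(z)=\sum_m\bb_mz^m$ and $h(z)=\sum_m h_mz^m$. In plethystic notation, $\bb(z)g=h(z)\,g[X+(t-1)/z]$. This substitution multiplies $h(w)$ by $(1-w/z)/(1-tw/z)$, so
\begin{equation}\label{e normal}
\bb(z_1)\cdots\bb(z_\ell)\,g=\prod_{i<j}\frac{1-z_j/z_i}{1-tz_j/z_i}\ \prod_i h(z_i)\ g\Big[X+(t-1)\sum_i z_i^{-1}\Big],
\end{equation}
where the fractions are expanded in powers of $z_j/z_i$.

\begin{definition}
Let $f\mapsto\br f$ be the linear map $\QQ(t)[z_1^{\pm1},\dots,z_\ell^{\pm1}]\to\Lambda$ given by $\br{z^{-\gamma}}=\bb_{\gamma_1}\cdots\bb_{\gamma_\ell}\cdot1$. Thus $\br f$ is the constant term of $f\,\bb(z_1)\cdots\bb(z_\ell)\cdot 1$.
\end{definition}

\begin{proposition}\label{p bracket}
The bracket has the following properties.
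\begin{itemize}
\item[(a)] $H(\Psi;\gamma)=\br{z^{-\gamma}\prod_{(i,j)\in\Delta^+\setminus\Psi}(1-tz_j/z_i)}$. In particular $H_\gamma=\br{z^{-\gamma}}$.
\item[(b)] $\br{(z_x-tz_{x+1})f}$ changes sign when $z_x$ and $z_{x+1}$ are exchanged in $f$. In particular, it is zero if $f$ is symmetric in these two variables.
\item[(c)] $\br f=0$ if $z_\ell$ has positive exponent in every monomial of $f$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), take $g=1$ in \eqref{e normal}. The coefficient of $z^\gamma$ in $\prod_{i<j}(1-z_j/z_i)\prod_ih(z_i)$ is $s_\gamma$, and multiplication by $z_j/z_i$ has the effect of $R_{ij}$. For (b), the case $\ell=2$ of \eqref{e normal} shows that $(z-tw)\bb(z)\bb(w)$ is antisymmetric in $z$ and $w$. Part (c) holds since $\bb_m\cdot1=0$ for $m<0$.
\end{proof}

For $\mu\in\ZZ^r$, the operator $\bb_\mu$ of Shimozono and Zabrocki \cite{SZ} is obtained by applying $\prod_{i<j\le r}(1-tR_{ij})$ to the subscripts of $\bb_{\mu_1}\cdots\bb_{\mu_r}$. It satisfies $\bb_\mu\cdot1=s_\mu$, and at $t=1$ it is multiplication by $s_\mu$. For a Laurent polynomial $g$ in $\ell-r$ variables, the definitions give
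\begin{equation}\label{e Bmu}
\bb_\mu\br g=\Br{z^{-\mu}\prod_{i<j\le r}(1-tz_j/z_i)\ g(z_{r+1},\dots,z_\ell)}.
\end{equation}

\subsection{$k$-Schur functions as products of linear forms}
We set $z_j=0$ for $j>\ell$. For $\gamma\in\ZZ^\ell$ with all entries at most $k$, define
\[
d_\gamma(i)=i+k+1-\gamma_i,\qquad
P_\gamma=(z_1\cdots z_\ell)^{-k}\prod_{i=1}^\ell\ \prod_{i<j<d_\gamma(i)}(z_i-tz_j).
\]
Equivalently, $P_\gamma=z^{-\gamma}\prod_{i<j<d_\gamma(i)}(1-tz_j/z_i)$. Proposition~\ref{p bracket}(a) and \eqref{e up} therefore give
\begin{equation}\label{e dictionary}
\ks_\lambda=\br{P_\lambda},\qquad \ks_\lambda\cdot u_p=\br{z_pP_\lambda}\qquad(\lambda\in\Par^k_\ell,\ p\in[\ell]).
\end{equation}
Lowering one entry of $\gamma$ adds one linear factor:
\begin{equation}\label{e lower}
P_{\gamma-\epsilon_q}=(z_q-tz_{d_\gamma(q)})P_\gamma .
\end{equation}

\subsection{Rectangles}
Below, $s_\theta(z_1,\dots,z_r)$ is the ordinary skew Schur polynomial.

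\begin{lemma}\label{l rect}
Let $U=(k-r+1)^r$, $\mu\in\Par^{k-r+1}_r$, and $\nu\in\Par^k_{\ell-r}$. For any Laurent polynomial $g$ in $\ell-r$ variables,
\[
\bb_\mu\br{gP_\nu}=\br{s_{U/\mu}(z_1,\dots,z_r)\,g(z_{r+1},\dots,z_\ell)\,P_{U\nu}}.
\]
\end{lemma}

\begin{proof}
Put $D=\prod_{i<j\le r}(z_i-tz_j)$. Since $d_{U\nu}(i)=i+r$ for $i\le r$, we have
\[
P_{U\nu}=(z_1\cdots z_r)^{-k}\,D\,\prod_{i=1}^rW_i(z_i)\ P_\nu(z_{r+1},\dots,z_\ell),
\qquad W_i(y)=\prod_{j=r+1}^{r+i-1}(y-tz_j).
\]
For $x<r$, the quotient $D/(z_x-tz_{x+1})$ is symmetric in $z_x,z_{x+1}$. By Proposition~\ref{p bracket}(b), $\br{Df}$ thus depends only on the antisymmetrization $\sum_\sigma\sgn(\sigma)\sigma f$ of $f$ in $z_1,\dots,z_r$.

As $W_i$ is monic of degree $i-1$, the antisymmetrization of $s_{U/\mu}\prod_iW_i(z_i)$ is
\[
s_{U/\mu}\det\big(W_i(z_j)\big)=s_{U/\mu}\det\big(z_j^{\,i-1}\big)=\det\big(z_j^{\,k-r+i-\mu_i}\big).
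\]
The last step is the bialternant formula, since $U/\mu$ is the $180^\circ$ rotation of the partition with parts $k-r+1-\mu_i$. We may therefore replace $s_{U/\mu}\prod_iW_i(z_i)$ inside the bracket by $\prod_iz_i^{k-r+i-\mu_i}$. The result is the right side of \eqref{e Bmu}, with $gP_\nu$ in place of $g$.
\end{proof}

Taking $\mu=U$ and $g=1$ or $g=z_p$, and using \eqref{e dictionary}, we obtain the following.

\begin{corollary}\label{c rect}
For $U=(k-r+1)^r$, $\nu\in\Par^{k-r+1}$, and $p\ge1$,
\[
\bb_U\,\ks_\nu=\ks_{U\nu}\qquad\text{and}\qquad \bb_U(\ks_\nu\cdot u_p)=(\bb_U\,\ks_\nu)\cdot u_{p+r}.
\]
\end{corollary}

\section{Modified Hall--Littlewood polynomials}\label{s HL}

In this section only, we use the following case of the vertical dual Pieri rule \cite[(2.6), \S9.2]{BMPS1}: if $g\in\Lambda^k_n$, then $g\cdot u_nu_{n-1}\cdots u_1=e_n^\perp g$.

\begin{theorem}[{\cite[Theorem 4.1]{BMPS2}}]\label{t HL}
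Let $\mu\in\Par^k_\ell$, and let $Z$ be the filling of $k^\ell/\mu$ in which every entry equals its row index. Then $H_\mu=\ks_{k^\ell}\cdot u_{\cw(Z)}$.
\end{theorem}

\begin{proof}
By Corollary~\ref{c rect} with $r=1$, we have $\bb_k(g\cdot u_p)=(\bb_kg)\cdot u_{p+1}$ for all $g\in\Lambda^k$. Also $e_n^\perp s_\gamma=s_{\gamma-1^n}$ for all $\gamma\in\ZZ^n$. So for $\nu\in\Par^k_n$ and $m+n=\ell$,
\[
H_{(k^m,\,\nu)}\cdot u_\ell\cdots u_{m+1}=\bb_k^m(H_\nu\cdot u_n\cdots u_1)=\bb_k^m\,e_n^\perp H_\nu=H_{(k^m,\,\nu-1^n)}.
\]
Let $\mu^{(j)}$ be the partition with parts $k-\max(0,j-\mu_i)$. Column $j$ of $Z$ reads $\ell,\ell-1,\dots,m+1$, where $m=|\{i:\mu_i\ge j\}|$. By the display, this column sends $H_{\mu^{(j-1)}}$ to $H_{\mu^{(j)}}$. Finally, $H_{\mu^{(0)}}=H_{k^\ell}=\ks_{k^\ell}$ and $\mu^{(k)}=\mu$.
\end{proof}

\section{Schur times $k$-Schur}

\begin{theorem}[{\cite[Theorem 5.1]{BMPS2}}]\label{t main}
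Let $\mu\in\Par^{k-r+1}_r$ and $\nu\in\Par^k$, and suppose that $\mu\nu$ is a partition. With $U=(k-r+1)^r$,
\[
\bb_\mu\,\ks_\nu=\sum_{T\in\SSYT_{U/\mu}([r])}\ks_{U\nu}\cdot u_{\cw(T)} .
\]
\end{theorem}

We prove this in Section~\ref{s main proof}.

\begin{example}
Let $k=3$, $\mu=21$, and $\nu=1$. Then $U/\mu$ is a single box, and
\[
\bb_{21}\,s_1=\mathfrak s^{(3)}_{221}\cdot(u_1+u_2)=t\,\mathfrak s^{(3)}_{22}+\mathfrak s^{(3)}_{211}=t\,s_{22}+(s_{211}+t\,s_{31}).
\]
\end{example}

\section{$k$-split polynomials}\label{s split}

Cut $\lambda\in\Par^k$ into consecutive blocks $\lambda^1,\dots,\lambda^n$ so that a block beginning with the part $a>0$ has $k-a+1$ entries. The last block is padded with zeros if necessary. The \emph{$k$-split polynomial} is
\[
G^{(k)}_\lambda=\bb_{\lambda^1}\cdots\bb_{\lambda^n}\cdot1 .
\]
Let $N_i$ be the set of positions occupied by $\lambda^i$. Let $U^i$ be the rectangle with $|N_i|$ rows of length $\lambda^i_1$, and put $\theta^i=U^i/\lambda^i$.

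\begin{theorem}[{\cite[Theorem 6.2]{BMPS2}}]\label{t split}
For $\lambda\in\Par^k$ and $U=U^1\cdots U^n$,
\[
G^{(k)}_\lambda=\ks_U\cdot S_{\theta^n}(N_n)\cdots S_{\theta^2}(N_2)\,S_{\theta^1}(N_1).
\]
\end{theorem}

Lapointe and Morse \cite[\S6]{LMsplit} showed that the $G^{(k)}_\lambda$ are a basis of $\Lambda^k$. They then defined $\tilde A^{(k)}_\emptyset=1$ and
\[
\tilde A^{(k)}_\mu=\pi_{\mu_1}\big(\bb_{\mu_1}\tilde A^{(k)}_{(\mu_2,\mu_3,\dots)}\big),
\]
where the linear map $\pi_a$ fixes $G^{(k)}_\lambda$ if $\lambda_1=a$ and kills it if $\lambda_1>a$. The terms with $\lambda_1<a$ are killed in \cite{LMsplit} and fixed in \cite{BMPS2}. Our proof covers both conventions.

\begin{theorem}[{\cite[Theorem 6.3]{BMPS2}}]\label{t A}
For all $\mu\in\Par^k$, we have $\tilde A^{(k)}_\mu=\ks_\mu$.
\end{theorem}

Both theorems are proved in Section~\ref{s split proofs}.

\section{Schur times $k$-Schur: proof of Theorem~\ref{t main}}\label{s main proof}

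Fix $1\le r<\ell$. For $f\in\ZZ[z_1,\dots,z_r]$, define a linear map $\widehat f:\Lambda^k_\ell\to\Lambda$, written on the right, by
\[
\ks_\lambda\cdot\widehat f=\br{fP_\lambda}\qquad(\lambda\in\Par^k_\ell).
\]
By \eqref{e dictionary}, $\widehat 1$ is the identity and $\widehat{z_p}=u_p$. The assignment $f\mapsto\widehat f$ is linear but not multiplicative. The next lemma gives a sufficient condition for $u_p\widehat f$ and $\widehat{z_pf}$ to agree on $\ks_\lambda$.

\subsection{Converting one letter}

\begin{lemma}\label{l key}
Let $\lambda\in\Par^{k-r+1}_\ell$, $p\in[r]$, and $f\in\ZZ[z_1,\dots,z_r]$. If $p<r$, assume that $f$ is symmetric in $z_p,z_{p+1}$. If $p=r$, assume that $\lambda_r>\lambda_{r+1}$. Let $p_0<p_1<\cdots$ be the terms lying in $[\ell]$ of the sequence $p_0=p$, $p_{i+1}=d_\lambda(p_i)$. Then $p_i>r$ for $i\ge1$, and
\begin{equation}\label{e key}
\br{z_pfP_\lambda}=\sum_{m\,:\ \lambda-\epsilon_{p_m}\in\Par^k_\ell}t^m\,\br{fP_{\lambda-\epsilon_{p_m}}}.
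\end{equation}
Consequently,
\begin{equation}\label{e key2}
\ks_\lambda\cdot u_p=\sum_{m\,:\ \lambda-\epsilon_{p_m}\in\Par^k_\ell}t^m\,\ks_{\lambda-\epsilon_{p_m}}
\qquad\text{and}\qquad
\ks_\lambda\cdot u_p\widehat f=\ks_\lambda\cdot\widehat{z_pf}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{e key2} is \eqref{e key} with $f=1$, and the second follows by comparing the first with \eqref{e key}. So we prove \eqref{e key}.

Write $d=d_\lambda$. This function is strictly increasing and all its values exceed $r$. Moreover, $d(x+1)=d(x)+1$ exactly when $\lambda_x=\lambda_{x+1}$. By \eqref{e lower}, the following sum telescopes:
\[
\sum_mt^mP_{\lambda-\epsilon_{p_m}}=z_pP_\lambda .
\]
It remains to show that $\br{fP_{\lambda-\epsilon_q}}=0$ when $q=p_m$ and $\lambda-\epsilon_q\notin\Par^k_\ell$. If $q=\ell$, then $\lambda_\ell=0$ and Proposition~\ref{p bracket}(c) applies. So assume $q<\ell$ and $\lambda_q=\lambda_{q+1}$.

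Choose $c\ge0$ minimal such that $\lambda_x=\lambda_{x+1}$ for every $x$ in
\[
X=\{p_c,p_{c+1},\dots,p_m\}.
\]
We need three observations.
\begin{itemize}
\item[(i)] \emph{$f$ is symmetric in $z_x,z_{x+1}$ for each $x\in X$.} Either $x>r$, or $x=p$. In the latter case $\lambda_p=\lambda_{p+1}$ forces $p<r$.
\item[(ii)] \emph{$\lambda_x<k$ for each $x\in X$.} This is clear if $r\ge2$. If $r=1$, then $\lambda_x=\lambda_{x+1}\le\lambda_2<\lambda_1$. Hence $d(x)\ge x+2$, and the pairs $\{x,x+1\}$ with $x\in X$ are disjoint.
\item[(iii)] \emph{$p_c+1$ is not a value of $d$.} If $c=0$, then $p_c+1\le r$ as in (i). If $c>0$, then $d(p_{c-1})=p_c$, while $d(p_{c-1}+1)>p_c+1$ by the minimality of $c$.
\end{itemize}
Put $\gamma=\lambda-\epsilon_q+\sum_{i=c}^{m-1}\epsilon_{p_i+1}$. Its entries are at most $k$ by (ii). The function $d_\gamma$ is obtained from $d$ by lowering $d(p_i+1)$ to $d(p_i)=p_{i+1}$ for $c\le i<m$, and raising $d(q)$ to $d(q+1)$. By \eqref{e lower},
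\[
P_{\lambda-\epsilon_q}=L\,P_\gamma,\qquad L=\prod_{i=c}^{m-1}\big(z_{p_i+1}-tz_{p_{i+1}}\big).
\]

Let $x\in X$. By construction $d_\gamma(x)=d_\gamma(x+1)$. Furthermore, $x+1$ is not a value of $d_\gamma$. Indeed, every value of $d_\gamma$ is the value of $d$ at an unaltered index. For $x=p_c$ we may use (iii). For $x=p_i$ with $i>c$, the only index at which $d$ takes the value $x+1$ is the altered index $p_{i-1}+1$.

Now look at the linear factors of $P_\gamma$. For $j>x+1$, the factor $z_x-tz_j$ occurs exactly when $z_{x+1}-tz_j$ does, because $d_\gamma(x)=d_\gamma(x+1)$. For $i<x$, the factor $z_i-tz_x$ occurs exactly when $z_i-tz_{x+1}$ does, because $d_\gamma(i)\ne x+1$. The factor $z_x-tz_{x+1}$ occurs, because $d_\gamma(x+1)>x+1$. Thus
\begin{equation}\label{e pair}
P_\gamma/(z_x-tz_{x+1})\ \text{ is a Laurent polynomial symmetric in $z_x,z_{x+1}$, for each $x\in X$.}
\end{equation}

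The polynomial $L$ has degree $m-c$, and there are $m-c+1$ disjoint pairs $\{z_x,z_{x+1}\}$ with $x\in X$. So each monomial $M$ of $L$ avoids one of these pairs. Applying (i), \eqref{e pair}, and Proposition~\ref{p bracket}(b) to that pair gives $\br{fMP_\gamma}=0$. Hence $\br{fLP_\gamma}=0$.
\end{proof}

\begin{example}
For $k=3$, $r=2$, $\lambda=2222$, $p=1$, and $q=3$, we have
\[
P_{\lambda-\epsilon_3}=(z_1z_2z_3z_4)^{-3}z_3z_4\,(z_1-tz_2)(z_3-tz_4)\,L,\qquad L=z_2-tz_3 .
\]
The term $z_2$ of $L$ is killed by the pair $\{z_3,z_4\}$, and the term $tz_3$ by the pair $\{z_1,z_2\}$.
\end{example}

Call a word in the letters $[r]$ \emph{admissible for $\lambda$} if the letter $r$ occurs in it at most $\lambda_r-\lambda_{r+1}$ times.

\begin{corollary}\label{c chain}
Let $\lambda\in\Par^{k-r+1}_\ell$.
\begin{itemize}
\item[(a)] Suppose $v$ is admissible for $\lambda$ and $\ks_\eta$ occurs in $\ks_\lambda\cdot u_v$. Then $\eta$ is reached from $\lambda$ through a chain of partitions in which each successive letter $p$ of $v$ removes one box, either from row $p$ or from a row below row $r$.
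\item[(b)] Suppose $vp$ is admissible for $\lambda$, where $p$ is a letter. Let $f\in\ZZ[z_1,\dots,z_r]$, symmetric in $z_p,z_{p+1}$ if $p<r$. Then $\ks_\lambda\cdot u_{vp}\widehat f=\ks_\lambda\cdot u_v\widehat{z_pf}$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $vp$ is admissible and that (a) holds for $v$, as it does for the empty word. If $\ks_\eta$ occurs in $\ks_\lambda\cdot u_v$, then $\eta\subset\lambda$, and when $p=r$ we have $\eta_r>\lambda_{r+1}\ge\eta_{r+1}$. So \eqref{e key2} applies to $\eta$. This gives (b), as well as (a) for $vp$.
\end{proof}

\subsection{Completing a column word}
Fix a skew shape $\theta$, and let $\mathcal W$ be the set of column words of the tableaux in $\SSYT_\theta([r])$. For a word $v$, define
\[
F_v=\sum_{w\,:\ vw\in\mathcal W}z_{w_1}z_{w_2}\cdots .
\]
The Bender--Knuth involution $\beta_p$ \cite{BK} acts on the semistandard tableaux of any skew shape. We recall that it alters only entries equal to $p$ or $p+1$, that it fixes every column containing both letters, and that it exchanges the multiplicities of the two letters.

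\begin{lemma}\label{l BK}
For any word $v$ and any $p<r$, the polynomial $F_{vp}$ is symmetric in $z_p,z_{p+1}$.
\end{lemma}

\begin{proof}
Let $T$ be a tableau whose column word begins with $vp$. Let $b$ be the box holding this last letter $p$, and let $C$ be its column. Apply $\beta_p$ to the part of $T$ strictly to the right of $C$.

The result could fail to be semistandard only if a $p+1$ in $C$ has a right neighbor that changes from $p+1$ to $p$. Such a $p+1$ lies directly below $b$. Since $\theta$ is a skew shape, $b$ then has a right neighbor too. Its entry is at least $p$ and less than $p+1$, so it is $p$. The next column thus contains both letters and is fixed by $\beta_p$.

We obtain an involution on the tableaux counted by $F_{vp}$. It exchanges the exponents of $z_p$ and $z_{p+1}$, because the entries of $C$ above $b$ are less than $p$.
\end{proof}

\begin{example}
For $r=3$ and $\theta=444/432$ we have
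\[
\mathcal W=\{121,\,131,\,132,\,221,\,231,\,232,\,331,\,332\}.
\]
Here $F_1=F_2=z_1z_2+z_1z_3+z_2z_3$, and $F_{12}=F_{22}=z_1$ is symmetric in $z_2,z_3$.
\end{example}

\subsection{A generalization of Theorem~\ref{t main}}

\begin{theorem}\label{t general}
Let $\lambda\in\Par^{k-r+1}_\ell$, and let $\theta$ be a skew shape with at most $\lambda_r-\lambda_{r+1}$ nonempty columns. Then
\[
\br{s_\theta(z_1,\dots,z_r)P_\lambda}=\ks_\lambda\cdot S_\theta([r]).
\]
\end{theorem}

\begin{proof}
Each column of a tableau contains at most one $r$, so all prefixes of words of $\mathcal W$ are admissible for $\lambda$. If $v$ is a proper prefix, then $F_v=\sum_pz_pF_{vp}$, summed over the letters $p$ for which $vp$ is again a prefix. By Lemma~\ref{l BK} and Corollary~\ref{c chain}(b),
\[
\ks_\lambda\cdot u_v\widehat{F_v}=\sum_p\ks_\lambda\cdot u_{vp}\widehat{F_{vp}}.
\]
Start from the empty word, for which $F_\emptyset=s_\theta(z_1,\dots,z_r)$, and iterate. The process ends at the words $v\in\mathcal W$, for which $F_v=1$.
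\end{proof}

\begin{proof}[Proof of Theorem~\ref{t main}]
Pad $\lambda=U\nu$ with zeros to a length $\ell>r$. Since $\nu_1\le\mu_r$, this is a partition in $\Par^{k-r+1}_\ell$, and $U/\mu$ has $k-r+1-\mu_r\le\lambda_r-\lambda_{r+1}$ nonempty columns. Lemma~\ref{l rect} with $g=1$ and Theorem~\ref{t general} give
\[
\bb_\mu\,\ks_\nu=\br{s_{U/\mu}(z_1,\dots,z_r)P_{U\nu}}=\ks_{U\nu}\cdot S_{U/\mu}([r]).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{t split} and~\ref{t A}}\label{s split proofs}

Let $\Omega^a$ be the span of the $\ks_\eta$ with $\eta_1=a$. In particular, $\Omega^0$ consists of the constants.

\begin{lemma}\label{l first row}
In the setting of Theorem~\ref{t main}, suppose $\mu_1=k-r+1$. Then $\ks_{U\nu}\cdot u_v\in\Omega^{\mu_1}$ for every prefix $v$ of the column word of a tableau in $\SSYT_{U/\mu}([r])$.
\end{lemma}

\begin{proof}
The word $v$ is admissible for $U\nu$, so Corollary~\ref{c chain}(a) applies. For the first row to shrink, the boxes in the last column of $U$ must be removed from bottom to top. This requires $r,r-1,\dots,1$ to be a subsequence of $v$. But a strictly decreasing subsequence of a column word takes at most one entry from each row, and $U/\mu$ has fewer than $r$ nonempty rows.
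\end{proof}

\begin{proof}[Proof of Theorem~\ref{t split}]
We use induction on the number $n$ of blocks, proving at the same time that
\begin{equation}\label{e claim}
\ks_U\cdot u_v\in\Omega^{\lambda_1}\quad\text{for every prefix $v$ of a word in }S_{\theta^n}(N_n)\cdots S_{\theta^1}(N_1).
\end{equation}
The case $n=0$ is trivial. For $n>0$, let $r=|N_1|$, $\hat\lambda=\lambda^2\cdots\lambda^n$, and $\hat U=U^2\cdots U^n$. Put $a=\hat\lambda_1$, so that $a\le\lambda^1_r\le k-r+1$.

Let $v$ be a prefix of a word in the formula for $\hat\lambda$, and let $v^+$ be obtained by adding $r$ to each letter. By \eqref{e claim} for $\hat\lambda$, we may apply Corollary~\ref{c rect} one letter at a time to get
\[
\ks_U\cdot u_{v^+}=\bb_{U^1}\big(\ks_{\hat U}\cdot u_v\big).
\]
This is a linear combination of functions $\ks_{U^1\nu}$ with $\nu_1=a$. Together with Lemma~\ref{l first row}, this proves \eqref{e claim} for $\lambda$.

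By induction, $G^{(k)}_{\hat\lambda}=\sum_\nu c_\nu\ks_\nu$ with $\nu_1=a$ in every term. Summing the last display over the complete words $v$ gives
\[
\ks_U\cdot S_{\theta^n}(N_n)\cdots S_{\theta^2}(N_2)=\bb_{U^1}G^{(k)}_{\hat\lambda}=\sum_\nu c_\nu\,\ks_{U^1\nu}.
\]
Each $\lambda^1\nu$ is a partition. By Theorem~\ref{t main}, applying $S_{\theta^1}(N_1)$ to this sum yields $\sum_\nu c_\nu\bb_{\lambda^1}\ks_\nu=G^{(k)}_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t A}]
By Theorem~\ref{t split} and \eqref{e claim}, the linearly independent functions $G^{(k)}_\lambda$ with $\lambda_1=a$ lie in $\Omega^a$. Counting dimensions in each degree shows that they span it. Hence $\pi_a$ fixes $\ks_\eta$ if $\eta_1=a$ and kills it if $\eta_1>a$.

Let $\mu$ be nonempty and put $\hat\mu=(\mu_2,\mu_3,\dots)$. By induction on the length, $\tilde A^{(k)}_{\hat\mu}=\ks_{\hat\mu}$. Theorem~\ref{t main} with $r=1$ gives
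\[
\bb_{\mu_1}\ks_{\hat\mu}=\ks_{(k,\hat\mu)}\cdot u_1^{\,k-\mu_1}.
\]
The word $1^{k-\mu_1}$ is admissible for $(k,\hat\mu)$. So by \eqref{e key2}, each $u_1$ removes a box either from the first row, with coefficient $1$, or from a lower row. The right side is therefore $\ks_\mu$ plus a linear combination of functions $\ks_\eta$ with $\eta_1>\mu_1$. Applying $\pi_{\mu_1}$ leaves $\ks_\mu$.
\end{proof}

\end{document}
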